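# Precise Subtyping for Asynchronous Multiparty Sessions: A Short Proof and a Correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghilezan, Pantović, Prokić, Scalas and Yoshida defined a subtyping relation for asynchronous multiparty session types and stated that it is *precise*: it allows exactly the safe replacements of one participant by another. We give a short, self-contained proof of preciseness. Soundness follows from the determinacy of FIFO networks once all internal choices are fixed. Completeness follows from one test context, which depends only on the supertype.

We obtain preciseness with respect to liveness exactly as originally stated. The operational statement is false as printed, because the typing rules let a recursive process postpone an input forever. Once this is repaired, the error reductions turn out to miss some failures of subtyping. We give both counterexamples, and prove operational and denotational preciseness in corrected form.

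## 1 Introduction

A session type prescribes the messages that one participant of a protocol sends and receives [3]. A subtyping relation $T\leqslant T'$ lets an implementation of $T$ take the place of an implementation of $T'$.

**Precise subtyping.** The relation is *sound* if every replacement it allows is harmless. It is *complete* if every replacement it forbids does harm in some context. It is *precise* if it is both [4, 5].

**Asynchronous multiparty subtyping.** When messages travel through FIFO queues, a subtype may reorder actions. For example, $\mathsf p!a.\mathsf q?b.\mathsf{end}$ can replace $\mathsf q?b.\mathsf p!a.\mathsf{end}$, since sending early blocks nobody. The opposite replacement deadlocks if $\mathsf q$ sends $b$ only after hearing from $\mathsf p$.

Ghilezan et al. [1, 2] defined a relation $\leqslant$ that captures these reorderings. Their soundness proof is a long coinductive case analysis. Their completeness proof negates the relation by two systems of inductive rules, extracts regular witnesses, and turns a derivation of the negation into an erroneous execution.

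**Contributions.** We prove, using no result of [1], that the following are equivalent for all session types $T$ and $T'$:

1. $T\leqslant T'$.
2. Replacing $T'$ by $T$ preserves the liveness of every typing environment.
3. Every process of type $T$ gives a live session in every context for $T'$.
4. Every process of type $T$ has type $T'$.

The equivalence of (1) and (2) is Theorem 7.3 of [1], unchanged. It contains all the reasoning about asynchrony, and is proved in Sections 3 and 4.

The equivalence of (1) and (3) corrects the operational theorem [1, Theorem 5.14]. **We do not prove that theorem as printed, because it is false.** We keep the relation $\leqslant$ and make three changes elsewhere.

- We admit only *faithful* typing derivations, in (3) and (4). Without a restriction, soundness fails (Example 5.1). A derivation is faithful, for instance, if it never reorders actions around a free recursion variable.
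- We count a message that is never read, or an input that is never served, as a failure even if no error rule fires. This strengthens soundness, and completeness fails without it (Example 7.2).
- We add a nondeterministic Boolean expression, as in the synchronous calculus of [6]. We have not proved that this change is necessary. It can be removed from our witnesses whenever they reach an error (Proposition 7.3).

Numbering and comments refer to the extended version of [1]. We make no claim about the wording of the journal version [2].

**Overview.** Sections 2 and 3 present the calculus and the subtyping. Section 4 proves preciseness with respect to liveness. Section 5 proves type safety, and Section 6 operational preciseness. Section 7 gives further results, and Section 8 discusses related work.

## 2 The Asynchronous Session Calculus

### 2.1 Syntax

Values are integers, Booleans and $()$. Expressions are built from values and variables by the following operations:

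- $\mathsf{succ}(e)$, defined on positive integers;
- $\mathsf{inv}(e)$ (change of sign) and $e>0$, defined on integers;
- $\neg e$, defined on Booleans;
- $e\approx()$, defined on $()$.

Our one addition to [1] is the expression $\mathsf{flip}$, which may evaluate to either Boolean. Processes, with guarded recursion, are
$$P ::= \textstyle\sum_{i\in I}\mathsf p?\ell_i(x_i).P_i \;\mid\; \mathsf p!\ell\langle e\rangle.P \;\mid\; \mathsf{if}\ e\ \mathsf{then}\ P\ \mathsf{else}\ P \;\mid\; X \;\mid\; \mu X.P \;\mid\; \mathbf 0 .$$
A *channel* is a symbol $\mathsf p!$ or $\mathsf p?$, and $\mathrm{act}(P)$ is the set of channels that occur in $P$.

A *session* $\mathcal M$ gives each of finitely many participants a closed process and a queue of outgoing messages. An absent participant counts as $\mathbf 0$ with an empty queue.

### 2.2 Reductions and Errors

Up to unfolding of recursion, a participant $\mathsf p$ can *move* in three ways.

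- At $\mathsf q!\ell\langle e\rangle.P$, it evaluates $e$ to $v$, appends the message $\ell(v)$ for $\mathsf q$ to its own queue, and continues as $P$.
- At $\sum_i\mathsf q?\ell_i(x_i).P_i$ with $\mathsf q\ne\mathsf p$, if the oldest message for $\mathsf p$ in the queue of $\mathsf q$ is $\ell_k(v)$, it removes that message and continues as $P_k\{v/x_k\}$.
- At a conditional, it evaluates the test and takes the corresponding branch.

A session reduces to $\mathsf{error}$ in the following cases.

- **[mism]** The oldest message that an external choice could read has a label it does not offer.
- **[ophn]** There is a message from $\mathsf q$ to $\mathsf p$, and $\mathsf q?$ does not occur in the process of $\mathsf p$.
- **[strv]** $\mathsf p$ waits for $\mathsf q$, no message from $\mathsf q$ to $\mathsf p$ is queued, and $\mathsf p!$ does not occur in the process of $\mathsf q$.
- **[eval]** The expression of a current output has no value, or that of a current conditional has no Boolean value.
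- **[dlock]** Every process is $\mathbf 0$ or an external choice with no message from its partner, and not all are $\mathbf 0$.

Here [eval] merges two rules of [1]. For [dlock] we follow the prose of [1], which includes every case of the printed rule.

**Definition 2.1.** A *run* is a finite or infinite sequence of moves. It is *fair* if every participant that can move eventually moves. It is *live* if every queued message is eventually received and every process other than $\mathbf 0$ eventually moves. A session is *live* if all its fair runs are live.

Every finite run extends to a fair one, whatever outcomes we prescribe for the choices: offer a move to each participant in turn.

**Lemma 2.2.** *A live session never reduces to $\mathsf{error}$.*

*Proof.* Moves never enlarge $\mathrm{act}(P)$. So in case [ophn] a message stays unread forever, and in the other cases a process other than $\mathbf 0$ is stuck forever. No fair extension of the run is live. ∎

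## 3 Session Types and Asynchronous Subtyping

The sorts are $\mathsf{nat}$ (positive integers), $\mathsf{int}$, $\mathsf{bool}$ and $\mathsf{unit}$. Subsorting $<:$ is the least reflexive relation with $\mathsf{nat}<:\mathsf{int}$. Session types are
$$T ::= \&_{i\in I}\,\mathsf p?\ell_i(S_i).T_i \;\mid\; \oplus_{i\in I}\,\mathsf p!\ell_i(S_i).T_i \;\mid\; \mathsf{end} \;\mid\; \mathbf t \;\mid\; \mu\mathbf t.T .$$
Recursion is guarded. *Branchings* ($\&$) and *selections* ($\oplus$) are finite and nonempty, with distinct labels. We omit the sort $\mathsf{unit}$, and write $\mathrm{pt}(T)$ for the set of participants in $T$.

We identify a closed type with the tree obtained by unfolding it. Sections 3 and 4 apply to all trees with finitely many participants, regular or not.

### 3.1 Words and Their Refinement

A *word* is a finite or infinite sequence of actions $\mathsf p!\ell(S)$ and $\mathsf p?\ell(S)$. Words are the SISO trees of [1], and $\mathsf{end}$ is the empty word. An action $\alpha$ *matches* $\alpha'$ if they have the same channel and label, and their sorts satisfy $S<:S'$ for outputs and $S'<:S$ for inputs.

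**Definition 3.1** ([1]). *Refinement* $\lesssim$ is the largest relation on words such that, if $W\lesssim W'$, then either both are empty, or $W=\alpha.W_1$ and $W'=C.\alpha'.W_1'$ with $C$ finite, where:

- $\alpha$ matches $\alpha'$, and their channel does not occur in $C$;
- if $\alpha$ is an input, then $C$ contains only inputs;
- $W_1\lesssim C.W_1'$;
- if $C$ is nonempty, the same channels occur in $W_1$ and $C.W_1'$.

An empty $C$ gives the rules [ref-in] and [ref-out] of [1]. A nonempty $C$ gives [ref-$\mathcal A$] and [ref-$\mathcal B$].

We name the $k$-th action on channel $c$ in a word by the *event* $(c,k)$.

**Lemma 3.2.** *$W\lesssim W'$ if and only if:*

- **(R1)** *$W$ and $W'$ have the same events, and the action of each event in $W$ matches its action in $W'$;*
- **(R2)** *an input that precedes an output in $W$ also precedes it in $W'$.*

*Proof.* ($\Leftarrow$) If $W$ is empty, so is $W'$. Otherwise split $W'$ as $C.\alpha'.W_1'$ at the first event of $W$. If this event is an input, $C$ has no output by (R2). Deleting the event from both words preserves (R1) and (R2), and (R1) gives the condition on channels. The claim follows by coinduction.

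($\Rightarrow$) Each step of Definition 3.1 deletes the first event on the left and the same event on the right. So every event of $W$ is matched in $W'$. When an input is deleted, no remaining output precedes it on the right, which gives (R2).

Suppose some event of $W'$ is never deleted, and let $e$ be the first. From some step on, $e$ heads the right-hand word. The next step then has a nonempty $C$, so the channel of $e$ still occurs on the left. When its first occurrence there is deleted, so is $e$, a contradiction. ∎

### 3.2 Asynchronous Subtyping

A *path* of a tree is the word along a maximal branch. An *SO tree* of $T$ keeps one alternative of each selection and all alternatives of each branching. An *SI tree* does the opposite. We use two immediate facts.

- **(P1)** An SO tree and an SI tree of $T$ have exactly one common path.
- **(P2)** Every path of $T$ lies in an SO tree of $T$. Two paths that first differ at an input lie in a common one.

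**Definition 3.3** ([1]). $T\leqslant T'$ if, for every SO tree $U$ of $T$ and every SI tree $V'$ of $T'$, there are paths $W$ of $U$ and $W'$ of $V'$ with $W\lesssim W'$.

**Lemma 3.4.** *If $T$ is obtained from $T'$ by replacing any number of disjoint subtrees by subtypes of them, then $T\leqslant T'$. In particular, $\leqslant$ is reflexive.*

*Proof.* Given $U$ and $V'$, descend along the alternatives that both keep. If no replaced subtree is reached, we obtain a common path, which refines itself. Otherwise we reach one after a finite word $w$. There the hypothesis gives $W\lesssim W'$, and so $w.W\lesssim w.W'$. ∎

## 4 Preciseness with Respect to Liveness

### 4.1 Typing Environments and Liveness

A *typing environment* $\Gamma$ gives each of finitely many participants $\mathsf p$ a pair $(\sigma_{\mathsf p},T_{\mathsf p})$. The *queue type* $\sigma_{\mathsf p}$ is a finite word of outputs, omitted when empty. We write $\Gamma[\mathsf r\mapsto T]$ for the result of replacing $T_{\mathsf r}$ by $T$.

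Environments move like sessions. A participant at a selection appends one of its outputs to its queue. A participant at a branching from another participant $\mathsf q$ consumes the oldest message for it in $\sigma_{\mathsf q}$, provided that the label is offered and the message's sort is a subsort of the expected one.

Fair runs, live runs and live environments are as in Definition 2.1, with $\mathsf{end}$ for $\mathbf 0$. This is [1, Definition 4.4], since a participant that can move remains able to until it does.

**Definition 4.1.** A family of words $(W_{\mathsf p})$ is *coherent* if the following hold.

- **(C1)** For distinct $\mathsf p$ and $\mathsf q$, the outputs of $W_{\mathsf p}$ to $\mathsf q$ pair off, in order, with the inputs of $W_{\mathsf q}$ from $\mathsf p$. Paired events have the same label, and the output's sort is a subsort of the input's. No event is unpaired.
- **(C2)** There is a *clock*: a map $t$ from the events of all the words to $\mathbb N$ that is nondecreasing along each word and strictly increases from each output to its paired input.

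A *plan* for $\Gamma$ chooses an SO tree $U_{\mathsf p}$ of $\sigma_{\mathsf p}.T_{\mathsf p}$ for each $\mathsf p$. A *solution* of the plan is a coherent family in which each $W_{\mathsf p}$ is a path of $U_{\mathsf p}$.

A run *follows* the plan if all its selections agree with it. The *history* of $\mathsf p$ in a run is $\sigma_{\mathsf p}$ followed by the actions that $\mathsf p$ performs. Every run follows some plan, and every plan is followed by some fair run.

The next lemma is a form of Kahn's determinacy principle [7].

**Lemma 4.2.** *If a plan has a solution $(W_{\mathsf p})$, then every fair run that follows the plan has the histories $W_{\mathsf p}$. Hence a plan has at most one solution.*

*Proof.* By induction along the run, each history remains a prefix of $W_{\mathsf p}$. An output is determined by $U_{\mathsf p}$. An input takes the label of an output already made, which by (C1) is the label that $W_{\mathsf p}$ takes.

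Suppose some history stops short. Among the first missing events of the participants, choose one, $e$, with the least clock value. Every event with a smaller clock value is then performed. If $e$ is an output, its participant can move. If $e$ is an input, its paired output is eventually queued, and by (C1) it can be consumed. Either case contradicts fairness. ∎

**Lemma 4.3.** *$\Gamma$ is live if and only if every plan for $\Gamma$ has a solution.*

*Proof.* ($\Rightarrow$) Take a fair run that follows the plan. It is live, so its histories are maximal, hence paths, and every message is received. This gives (C1). Step numbers give a clock, with value $0$ on the initial queues.

($\Leftarrow$) A fair run follows some plan, so by Lemma 4.2 its histories form a solution. Thus every message is received, and nobody stops before $\mathsf{end}$. ∎

### 4.2 Soundness

**Lemma 4.4.** *If $(W_{\mathsf p})$ is coherent and $W\lesssim W_{\mathsf r}$, then replacing $W_{\mathsf r}$ by $W$ gives a coherent family.*

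*Proof.* (C1) follows from (R1). Let $t$ be a clock for the given family. For an event $e$ of $W$, put
$$t'(e)=\max\{t(i) : i \text{ is an input at or before } e \text{ in } W\},\qquad \max\emptyset=0 .$$
Then $t'$ is nondecreasing along $W$, and $t'\ge t$ on inputs. By (R2), $t'\le t$ on outputs. So $t'$ on $W$, together with $t$ on the other words, is a clock. ∎

**Theorem 4.5 (Soundness for liveness).** *If $\Gamma$ is live, $\Gamma(\mathsf r)=(\sigma,T')$ and $T\leqslant T'$, then $\Gamma[\mathsf r\mapsto T]$ is live.*

*Proof.* Fix a plan for $\Gamma[\mathsf r\mapsto T]$, with trees $U$ for $\mathsf r$ and $U_{\mathsf p}$ for $\mathsf p\ne\mathsf r$. Call a word *good* if, as the word of $\mathsf r$, it forms a coherent family with some paths of the $U_{\mathsf p}$. By Lemma 4.3, it suffices to find a good path of $U$.

By Lemmas 4.2 and 4.3, every SO tree of $\sigma.T'$ has exactly one good path. By (P2), two good paths of $\sigma.T'$ therefore never first differ at an input. So some SI tree $V'$ of $\sigma.T'$ contains them all.

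Every path $W'$ of $V'$ is good. Indeed, take an SO tree containing $W'$. Its good path also lies in $V'$, and so equals $W'$ by (P1).

By Lemma 3.4, $\sigma.T\leqslant\sigma.T'$. So $W\lesssim W'$ for some paths $W$ of $U$ and $W'$ of $V'$. Since $W'$ is good, so is $W$, by Lemma 4.4. ∎

### 4.3 Completeness

Fix $T'$, let $R=\mathrm{pt}(T')$, and take $\mathsf r\notin R$. We let the members of $R$ play against $T'$ together: whoever exchanges a message with $\mathsf r$ announces its label to the others.

**Definition 4.6.** For $\mathsf p\in R$, let $B_{\mathsf p}(\ell)$ be the word that sends $\ell$ to each member of $R\setminus\{\mathsf p\}$, in a fixed order. Let $D_{\mathsf p}$ commute with $\mathsf{end}$, $\mathbf t$ and $\mu\mathbf t$, and put
$$\begin{aligned}
D_{\mathsf p}(\oplus_i\,\mathsf p!\ell_i(S_i).T_i)&=\&_i\,\mathsf r?\ell_i(S_i).B_{\mathsf p}(\ell_i).D_{\mathsf p}(T_i),\\
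D_{\mathsf p}(\&_i\,\mathsf p?\ell_i(S_i).T_i)&=\oplus_i\,\mathsf r!\ell_i(S_i).B_{\mathsf p}(\ell_i).D_{\mathsf p}(T_i),\\
D_{\mathsf p}(\oplus_i\,\mathsf q!\ell_i(S_i).T_i)=D_{\mathsf p}(\&_i\,\mathsf q?\ell_i(S_i).T_i)&=\&_i\,\mathsf q?\ell_i.D_{\mathsf p}(T_i)\qquad(\mathsf q\ne\mathsf p).
\end{aligned}$$
The environment $\Gamma_{T'}$ has empty queues, and gives $T'$ to $\mathsf r$ and $D_{\mathsf p}(T')$ to each $\mathsf p\in R$.

If $T'$ is a session type, so is $D_{\mathsf p}(T')$. Its paths are the words $D_{\mathsf p}(W')$, for $W'$ a path of $T'$.

The $n$-th action of $W'$ gives each $D_{\mathsf p}(W')$ one block of actions, which we call *round $n$*. The participant named in that action *owns* the round. The only proper selections of $D_{\mathsf p}(T')$ correspond to the branchings of $T'$ from $\mathsf p$.

**Theorem 4.7 (Completeness for liveness).** *$\Gamma_{T'}$ is live. If $\Gamma_{T'}[\mathsf r\mapsto T]$ is live, then $T\leqslant T'$.*

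*Proof.* Take a plan for $\Gamma_{T'}$. Descend through $T'$, resolving each selection as planned for $\mathsf r$ and each branching from $\mathsf p$ as planned for $\mathsf p$. This gives a path $W'$ such that $W'$ and the words $D_{\mathsf p}(W')$ are paths of the planned trees. They satisfy (C1) round by round. For a clock, give the events of round $n$ the value $3n$ for an output of $\mathsf r$, $3n+1$ for the owner's events, and $3n+2$ for the remaining inputs. By Lemma 4.3, $\Gamma_{T'}$ is live.

Now let $\Gamma_{T'}[\mathsf r\mapsto T]$ be live, and take an SO tree $U$ of $T$ and an SI tree $V'$ of $T'$. Choose a plan that gives $U$ to $\mathsf r$, and makes each $\mathsf p\in R$ select what $V'$ keeps at its branchings from $\mathsf p$. The plan has a solution, with words $W$ for $\mathsf r$ and $D_{\mathsf p}(W'_{\mathsf p})$ for $\mathsf p\in R$, and with a clock $t$.

The paths $W'_{\mathsf p}$ coincide. Suppose they agree before round $n$ and have not ended. They then agree on the owner of round $n$, and (C1) pairs the owner's announcements with the other members' inputs in that round. So they agree on its label too.

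Call the common path $W'$; it is empty if $R$ is. By the choice of the plan, it is a path of $V'$. It remains to show that $W\lesssim W'$.

The events of $W$ are paired with the owners' exchanges with $\mathsf r$, and these are the duals of the actions of $W'$. This gives (R1).

For (R2), let an output $o$ to $\mathsf p$ precede an input $i$ from $\mathsf q$ in $W'$. Let $\bar o$ and $\bar\imath$ be the events of $\mathsf p$ and $\mathsf q$ paired with them. Either $\mathsf p=\mathsf q$, or $\mathsf q$ receives the announcement that follows $\bar o$ before it performs $\bar\imath$. In both cases
$$t(o)<t(\bar o)\le t(\bar\imath)<t(i).$$
So $i$ does not precede $o$ in $W$. Lemma 3.2 now gives $W\lesssim W'$. ∎

Theorems 4.5 and 4.7 are together [1, Theorem 7.3]. They also give transitivity.

**Corollary 4.8.** *$\leqslant$ is a preorder.*

*Proof.* If $T_1\leqslant T_2\leqslant T_3$, two applications of Theorem 4.5 show that $\Gamma_{T_3}[\mathsf r\mapsto T_1]$ is live. Apply Theorem 4.7. ∎

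## 5 The Typing System and Its Safety

### 5.1 Typing Rules

Expressions have the evident sorts, closed under subsorting, with $\mathsf{flip}:\mathsf{bool}$. A closed expression of sort $S$ has a value, and all its values have sort $S$. Processes are typed by the rules of [1]:
$$\frac{}{\Theta\vdash\mathbf 0:\mathsf{end}}\qquad
\frac{}{\Theta,X{:}T\vdash X:T}\,\text{[var]}\qquad
\frac{\Theta,X{:}T\vdash P:T}{\Theta\vdash\mu X.P:T}\,\text{[rec]}\qquad
\frac{\Theta\vdash P:T\quad T\leqslant T'}{\Theta\vdash P:T'}\,\text{[sub]}$$
$$\frac{\Theta\vdash e:S\quad\Theta\vdash P:T}{\Theta\vdash\mathsf q!\ell\langle e\rangle.P:\mathsf q!\ell(S).T}\,\text{[out]}\qquad
\frac{\forall i\quad\Theta,x_i{:}S_i\vdash P_i:T_i}{\Theta\vdash\sum_i\mathsf q?\ell_i(x_i).P_i:\&_i\,\mathsf q?\ell_i(S_i).T_i}\,\text{[ext]}$$
$$\frac{\Theta\vdash e:\mathsf{bool}\quad\Theta\vdash P_1:T\quad\Theta\vdash P_2:T}{\Theta\vdash\mathsf{if}\ e\ \mathsf{then}\ P_1\ \mathsf{else}\ P_2:T}\,\text{[cond]}$$
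We write $\Gamma\vdash\mathcal M$ if, for each $\mathsf p$, its process has type $T_{\mathsf p}$ and its queued messages have the recipients, labels and sorts listed in $\sigma_{\mathsf p}$.

**Example 5.1 (The rules are unsafe).** Let $T=\mathsf q?a.\mu\mathbf t.\mathsf p!b.\mathbf t$ and $P=\mu X.\mathsf p!b\langle\rangle.X$. By Lemma 3.2,
$$\mathsf p!b.T=\mathsf p!b.\mathsf q?a.(\mathsf p!b)^\omega\;\leqslant\;\mathsf q?a.(\mathsf p!b)^\omega=T .$$
Rules [var], [out] and [sub] give $X{:}T\vdash\mathsf p!b\langle\rangle.X:T$. So $\vdash P:T$ by [rec].

Let $\mathsf r$ run $P$, let $\mathsf q$ run $\mathsf r!a\langle\rangle.\mathbf 0$, and let $\mathsf p$ run $\mu Y.\mathsf r?b(y).Y$. This session is typed by the live environment
$$\mathsf r:T,\qquad\mathsf q:\mathsf r!a.\mathsf{end},\qquad\mathsf p:\mu\mathbf t.\mathsf r?b.\mathbf t .$$
Once $\mathsf q$ has sent its message, [ophn] applies, because $\mathsf q?\notin\mathrm{act}(P)$.

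This refutes type safety [1, Corollary 4.9]. Taking $T'=T$, it also refutes operational soundness [1, Theorem 5.2], and hence [1, Theorem 5.14]. The cause is that subtyping is not closed under limits: $(\mathsf p!b)^n.T\leqslant T$ for every $n$, but $(\mathsf p!b)^\omega\not\leqslant T$. ∎

### 5.2 Faithful Derivations

Consider a derivation whose process has no free process variable. *Unfold* it by repeatedly replacing each [var] leaf with the subderivation ending in the [rec] that binds it.

Now keep one process premise of each [cond]. Read $\mathbf 0$, [out] and [ext] as the corresponding type constructors, with the sorts used in those rules, and skip the other rules. By guardedness this gives a tree with singleton selections. We call it a *behaviour* of the derivation.

**Definition 5.2.** A derivation of $P:T$ is *faithful* if all its behaviours are subtypes of $T$. We write $\vdash_{\mathrm f}$ for typability by faithful derivations.

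By Corollary 4.8, $\vdash_{\mathrm f}$ is closed under [sub]. The condition asks no more than is needed when both branches of each conditional are considered possible: by Theorem 4.7, a behaviour $U\not\leqslant T$ destroys the liveness of $\Gamma_T$.

There is also a syntactic criterion. *Synchronous subtyping* $\leqslant_{\mathrm s}$ [6] is the largest relation under which related trees are both $\mathsf{end}$, or are choices of the same kind on the same channel such that:

- a selection on the left has a subset of the labels on the right, and a branching has a superset;
- on common labels, the actions match and the continuations are related.

It is a preorder. It is contained in $\leqslant$, as one sees by descending through $U$ and $V'$ in lockstep.

**Proposition 5.3.** *A derivation is faithful if every instance of* [sub] *whose process has a free process variable uses $\leqslant_{\mathrm s}$.*

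*Proof.* We use induction on subderivations whose process has no free process variable. Let $U$ be a behaviour of one with type $T$. Cut each branch of the unfolding at its first [sub] that does not use $\leqslant_{\mathrm s}$, and read that node as the type in its conclusion. Call the resulting tree $\widetilde U$.

Between the root and the cuts, only synchronous subsumptions are skipped, and finitely many lie between consecutive constructors. So $\widetilde U\leqslant_{\mathrm s}T$ by coinduction.

Each removed subtree of $U$ is a behaviour of the premise of such a [sub], whose process has no free process variable. By induction and transitivity, it is a subtype of the type that replaced it. Lemma 3.4 gives $U\leqslant\widetilde U\leqslant T$. ∎

### 5.3 Type Safety

**Theorem 5.4 (Type safety).** *Let $\Gamma$ be live.*

1. *If $\Gamma\vdash_{\mathrm f}\mathcal M$, then $\mathcal M$ is live, and so never reduces to $\mathsf{error}$.*
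2. *If merely $\Gamma\vdash\mathcal M$, then $\mathcal M$ never reaches* [mism], [eval] *or* [dlock].

*Proof.* (1) Let $\rho$ be a run. During $\rho$, the process of each $\mathsf p$ climbs its unfolded derivation, visiting each node at most once. Let $U_{\mathsf p}$ be a behaviour that keeps the premises it takes. Replace each $T_{\mathsf p}$ in $\Gamma$ by $U_{\mathsf p}$, obtaining $\Delta$. By Theorem 4.5, applied to one participant at a time, $\Delta$ is live.

We claim that the sends and receives of $\rho$ form a run of $\Delta$, and that every queued or substituted value has its declared sort. We argue by induction along $\rho$.

- Current expressions are well sorted, so they evaluate to values of their sorts. This covers conditionals and sends.
- Suppose $\mathsf p$ is at an external choice and its partner has a message for it. Extend the run of $\Delta$ built so far to a fair run. That run is live, so the oldest such message is consumed by this choice. Its label is therefore offered, and its sort is a subsort of the declared one. This covers receives.

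Now let $\rho$ be fair. No process stays at a conditional or an output, and only finitely many conditionals separate two communications. So the corresponding run of $\Delta$ is fair, hence live. Therefore $\rho$ is live.

(2) Let $\rho$ be finite. Cut each unfolded derivation at a fixed height, above the current construct of every process at the end of $\rho$, and read each cut node as its type. The trees so obtained are subtypes of the $T_{\mathsf p}$, by induction on the height, using Lemma 3.4 and transitivity.

With these trees as the $U_{\mathsf p}$, the environment $\Delta$ is live and the claim holds as before. Its proof excludes [mism] and [eval]. If [dlock] applied, the corresponding run of $\Delta$ would be fair and not live. ∎

## 6 Operational Preciseness

Write $\mathcal M[P]$ for $\mathcal M$ extended with a new participant $\mathsf r$ that runs $P$ with an empty queue. We call $(\mathsf r,\mathcal M)$ a *context for $T'$* if $\mathsf r\notin\mathrm{pt}(T')$ and, whenever $\vdash_{\mathrm f}Q:T'$, there is a live $\Gamma$ with $\Gamma\vdash_{\mathrm f}\mathcal M[Q]$.

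**Definition 6.1.** A preorder $\unlhd$ on session types is:

- *sound* if, whenever $T\unlhd T'$, the session $\mathcal M[P]$ is live for every context for $T'$ and every $P$ with $\vdash_{\mathrm f}P:T$;
- *complete* if, whenever $T\unlhd T'$ fails, $\mathcal M[P]$ is not live for some such context and process;
- *precise* if it is both.

This is [1, Definition 5.1] with $\vdash_{\mathrm f}$ in place of $\vdash$, and "is live" in place of "never reduces to $\mathsf{error}$".

**Theorem 6.2 (Soundness).** *$\leqslant$ is sound.*

*Proof.* If $\vdash_{\mathrm f}P:T$ and $T\leqslant T'$, then $\vdash_{\mathrm f}P:T'$. Apply Theorem 5.4(1). ∎

Completeness takes two steps.

### 6.1 Step 1: Characteristic Processes

We take the following values and tests from [1].

| $S$ | $\mathsf{nat}$ | $\mathsf{int}$ | $\mathsf{bool}$ | $\mathsf{unit}$ |
|---|---|---|---|---|
| $v_S$ | $1$ | $-1$ | $\mathsf{true}$ | $()$ |
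| $\mathrm{test}_S(x)$ | $\mathsf{succ}(x)>0$ | $\mathsf{inv}(x)>0$ | $\neg x$ | $x\approx()$ |

The expression $\mathrm{test}_{S'}(v_S)$ has a value exactly when $S<:S'$.

Define $\chi(\mathsf{end})=\mathbf 0$, $\chi(\mathbf t)=X_{\mathbf t}$, $\chi(\mu\mathbf t.T)=\mu X_{\mathbf t}.\chi(T)$, and
$$\chi(\&_i\,\mathsf p?\ell_i(S_i).T_i)=\textstyle\sum_i\mathsf p?\ell_i(x).\,\mathsf{if}\ \mathrm{test}_{S_i}(x)\ \mathsf{then}\ \chi(T_i)\ \mathsf{else}\ \chi(T_i).$$
Let $\chi(\oplus_i\,\mathsf p!\ell_i(S_i).T_i)$ choose among the processes $\mathsf p!\ell_i\langle v_{S_i}\rangle.\chi(T_i)$ by nested conditionals on $\mathsf{flip}$.

**Lemma 6.3.**

1. *$\vdash_{\mathrm f}\chi(T):T$ for every session type $T$.*
2. *Let $\Gamma$ consist of session types with empty queues. If the session in which each $\mathsf p$ runs $\chi(T_{\mathsf p})$ is live, then $\Gamma$ is live.*

*Proof.* (1) Follow the syntax of $T$, giving each $X_{\mathbf t}$ the closed type that $\mathbf t$ stands for. Subsumption is needed only to widen singleton selections, so Proposition 5.3 applies.

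(2) Given a plan, take a fair run of the session in which the flips select as planned. The run is live, so each participant traces a path of its planned tree and every message is received. Each receive is followed by a test that evaluates, which gives the condition on sorts in (C1). Step numbers give a clock. So the plan has a solution, and Lemma 4.3 applies. ∎

### 6.2 Step 2: The Characteristic Session

Let $\mathcal M_{T'}$ be the session in which each $\mathsf p\in\mathrm{pt}(T')$ runs $\chi(D_{\mathsf p}(T'))$ with an empty queue.

**Theorem 6.4 (Completeness).** *$(\mathsf r,\mathcal M_{T'})$ is a context for $T'$. If $\mathcal M_{T'}[\chi(T)]$ is live, then $T\leqslant T'$. Hence $\leqslant$ is complete.*

*Proof.* If $\vdash_{\mathrm f}Q:T'$, then $\Gamma_{T'}\vdash_{\mathrm f}\mathcal M_{T'}[Q]$ by Lemma 6.3(1), and $\Gamma_{T'}$ is live by Theorem 4.7.

If $\mathcal M_{T'}[\chi(T)]$ is live, then $\Gamma_{T'}[\mathsf r\mapsto T]$ is live by Lemma 6.3(2). So $T\leqslant T'$ by Theorem 4.7. ∎

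Theorems 6.2 and 6.4 give the main result.

**Theorem 6.5.** *The asynchronous multiparty session subtyping $\leqslant$ is precise in the sense of Definition 6.1.*

## 7 Further Preciseness Results

### 7.1 Denotational Preciseness

**Theorem 7.1.** *$T\leqslant T'$ if and only if $\{P:\ \vdash_{\mathrm f}P:T\}\subseteq\{P:\ \vdash_{\mathrm f}P:T'\}$.*

*Proof.* The forward direction is subsumption. Conversely, the inclusion gives $\vdash_{\mathrm f}\chi(T):T'$. Then $\mathcal M_{T'}[\chi(T)]$ is live by Theorem 5.4(1), and $T\leqslant T'$ by Theorem 6.4. ∎

### 7.2 Completeness with Respect to Errors

The completeness clause of [1] asks for a reduction to $\mathsf{error}$. Under the printed typing rules it holds trivially, for every relation. Take $\mathcal M_{T'}$ and $\chi(T)$ with $\mathsf{true}$ in place of $\mathsf{flip}$, and add a copy of Example 5.1 on fresh participants. Under faithful typing, the clause is false.

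**Example 7.2 (A failure without an error).** Let
$$T=\mu\mathbf t.\,\&\{\mathsf p?a.\mathbf t,\ \ \mathsf p?b.\mathsf q?c.\mathsf{end}\},\qquad T'=\mathsf q?c.\mu\mathbf t.\mathsf p?a.\mathbf t .$$
No path of $T$ has the same events as $T'$, so $T\not\leqslant T'$. Take any context $(\mathsf r,\mathcal M)$ for $T'$ and any $P$ with $\vdash_{\mathrm f}P:T$. We show that $\mathcal M[P]$ never reduces to $\mathsf{error}$.

The session $\mathcal M[\chi(T')]$ is live, and $\chi(T')$ never sends. So in every fair run of $\mathcal M$ alone, the messages sent to $\mathsf r$ are one $c()$ from $\mathsf q$ and infinitely many $a()$ from $\mathsf p$. All other messages are received, and no process other than $\mathbf 0$ is stuck forever.

By Lemma 3.2, every behaviour of $P$ has the path $(\mathsf p?a)^\omega$. It therefore also has the paths $(\mathsf p?a)^n.\mathsf p?b.\mathsf q?c$ for all $n$. So inside $\mathcal M[P]$ the process $P$ keeps reading $a$, never sends, and always contains the channel $\mathsf q?$.

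Thus the only failure in a fair run of $\mathcal M[P]$ is that $c$ is never read. By the proof of Lemma 2.2, the only error rule that could apply is [ophn], on that message. Its side condition never holds. ∎

When the failure takes finite time, we recover the original conclusion in the original calculus.

**Proposition 7.3.** *Take $\mathsf r\notin\mathrm{pt}(T)\cup\mathrm{pt}(T')$. If $\mathcal M_{T'}[\chi(T)]$ has a finite fair run that is not live, then it reduces to $\mathsf{error}$. Whenever it reduces to $\mathsf{error}$, so does $\mathcal M[P]$ for some $\mathsf{flip}$-free context for $T'$ and some $\mathsf{flip}$-free $P$ with $\vdash_{\mathrm f}P:T$.*

*Proof.* At the end of a finite fair run nobody can move. If some process is not $\mathbf 0$, then [eval], [mism] or [dlock] applies. Otherwise a message is left, and [ophn] applies.

Given a reduction to $\mathsf{error}$, unfold the recursions until it evaluates each occurrence of $\mathsf{flip}$ at most once. Replace each evaluated occurrence by its outcome, and all others by $\mathsf{true}$. This preserves the behaviours, the sets $\mathrm{act}(\cdot)$ and the reduction. ∎

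The proposition covers, for example, all recursion-free types with $T\not\leqslant T'$.

## 8 Related Work, Future Work, and Conclusion

**Precise subtyping.** Operational preciseness goes back to Ligatti et al. [4]. It was studied for binary sessions by Chen et al. [5], and for synchronous multiparty sessions by Ghilezan et al. [6].

The calculus, typing rules, subtyping relation and characteristic processes used here come from [1]. Our $\Gamma_{T'}$ adapts the cyclic characteristic sessions of [1, 6]. We replace the cycle by a broadcast, the usual way to share knowledge of a choice. We also keep every alternative of $T'$, which removes the need for regular witnesses.

The appendix of [1] observes that refinement preserves the sequence of actions on each channel, which is the forward direction of (R1). Its transitivity proof uses a statement related to our choice of $V'$ in Theorem 4.5.

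**Later treatments.** Ekici and Yoshida [9] mechanise the subtyping and its inductive negation. Our proof does not need that negation.

McDermott and Yoshida [10] give an equivalent definition of $\leqslant$ without session trees. They prove safety and liveness for a different calculus through a denotational model. Their Example 6 uses types very close to those of Example 7.2 to explain why the subtyping must fail. Our addition is that the error rules cannot detect this failure.

Pischke, Masters and Yoshida [11] build on the process-level theorems of [2]. We have not checked whether Example 5.1 affects their results.

**Networks and traces.** Lemma 4.2 is an instance of Kahn's determinacy [7], and (C2) is a weak form of Lamport's clock condition [8]. Asynchronous reordering has also been described by relations on traces [12, 13].

**Future work.** Proposition 5.3 is only a sufficient condition for faithfulness. A syntactic criterion that also admits reorderings inside a loop body would be useful. We also leave open whether Theorem 6.5 holds without $\mathsf{flip}$. We expect not, since session types can encode queue machines [14], whose infinite runs may need noncomputable choices.

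**Conclusion.** Subtyping and liveness have the same shape: for all ways of fixing the choices, suitable paths exist. Refinement preserves a clock, which gives soundness. A clock for the broadcast context forces refinement, which gives completeness. The results for processes follow once typing derivations are required to describe what their processes do in the limit.
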